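\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cp}{\mathbb{C}_+}
\newcommand{\cS}{\mathcal{S}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition}{Definition}

\title{Hurwitz-type matrices of doubly infinite series:\\
a short proof of the total nonnegativity criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dyachenko described all pairs of doubly infinite series with a totally nonnegative Hurwitz-type
matrix: apart from a degenerate case, both series have Edrei's form and their ratio is an
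$\cS$-function. We give a short proof of his theorem, including the equivalent condition on
pencils of Toeplitz matrices. Necessity comes from one inequality for the argument of a
holomorphic function, and sufficiency from truncating a sum of partial fractions. The proof
involves neither interlacing of zeros nor a comparison of exponential factors. Beyond elementary
complex analysis, it relies only on Edrei's theorem, as the original proof also does.
\end{abstract}

\section{Introduction}

\begin{definition}
A matrix is \emph{totally nonnegative} if none of its minors is negative. The \emph{Toeplitz
matrix} of a real formal series $f(z)=\sum_{k\in\mathbb Z}f_kz^k$ is
$T(f)=(f_{j-i})_{i,j\in\mathbb Z}$. Its $i$th row lists the coefficients of~$z^if$.
\end{definition}

The totally nonnegative matrices of this kind were classified in 1953.

\begin{theorem}[Edrei~\cite{Edrei}]\label{th:Edrei}
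The matrix $T(f)$ is totally nonnegative exactly in the following two cases.
\begin{enumerate}
\item[\upshape(i)] The series $f$ is \emph{geometric}: $f_k=f_0\rho^k$ for all $k\in\mathbb Z$,
where $f_0,\rho>0$.
\item[\upshape(ii)] The series $f$ is the Laurent expansion of a function
\begin{equation}\label{eq:E}
Cz^je^{\kappa z+\kappa_0/z}\,
\frac{\prod_{\mu>0}(1+z/\beta_\mu)}{\prod_{\nu>0}(1-z/\delta_\nu)}\cdot
\frac{\prod_{\mu<0}(1+z^{-1}/\beta_\mu)}{\prod_{\nu<0}(1-z^{-1}/\delta_\nu)}
\end{equation}
in a nonempty annulus where $|z|<\delta_\nu$ for all $\nu>0$ and $|z|^{-1}<\delta_\nu$ for all
$\nu<0$. Here $j\in\mathbb Z$, \ $C,\kappa,\kappa_0\ge0$, \ $\beta_\mu,\delta_\nu>0$ and
$\sum\beta_\mu^{-1}+\sum\delta_\nu^{-1}<\infty$. Each product may be finite or empty.
\end{enumerate}
\end{theorem}

A geometric series converges nowhere, and its Toeplitz matrix has rank one. In case~(ii) we say
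that $f$ \emph{has the form}~\eqref{eq:E}, and we use the same letter for the series and for the
function. This function is meromorphic in $\C\setminus\{0\}$ and real on the real axis, and it
equals the sum of the series throughout the annulus of convergence. Unless $f=0$, all its zeros
are negative and all its poles are positive.

\begin{definition}
Let $p(z)=\sum_{k\in\mathbb Z}a_kz^k$ and $q(z)=\sum_{k\in\mathbb Z}b_kz^k$ be real formal series.
The consecutive rows of their \emph{Hurwitz-type matrix} list the coefficients of
$\dots,p,q,zp,zq,\dots$:
\[
H(p,q)=\begin{pmatrix}
 &\vdots&\vdots&\vdots& \\
\cdots&a_0&a_1&a_2&\cdots\\
\cdots&b_0&b_1&b_2&\cdots\\
\cdots&a_{-1}&a_0&a_1&\cdots\\
\cdots&b_{-1}&b_0&b_1&\cdots\\
 &\vdots&\vdots&\vdots&
\end{pmatrix}.
\]
\end{definition}

\begin{definition}
Put $\Omega=\C\setminus(-\infty,0]$. An \emph{$\cS$-function} is a function $F$ holomorphic in
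$\Omega$, nonnegative on $(0,\infty)$, and such that $\Im z\cdot\Im F(z)\ge0$ in~$\Omega$.
\end{definition}

Our purpose is to give a simple proof of the main result of~\cite{Dy16a}.

\begin{theorem}[Dyachenko {\cite[Theorem~3]{Dy16a}}]\label{th:main}
For series $p,q$ with $a_0\ne0$, the following three statements are equivalent.
\begin{enumerate}
\item[\upshape(a)] Both $p$ and $q$ have the form~\eqref{eq:E} in a common annulus, and $F=q/p$
is an $\cS$-function.
\item[\upshape(b)] For all $A,B\ge0$ the matrices $T(Ap+Bq)$ and $T(Aq+Bzp)$ are totally
nonnegative, and some minor of $T(p)$ of order~$2$ is nonzero.
\item[\upshape(c)] The matrix $H(p,q)$ is totally nonnegative, and one of its minors of order~$2$
is nonzero.
\end{enumerate}
\end{theorem}

\begin{remark}
Our wording of Theorem~\ref{th:Edrei} makes explicit two conventions that (a) requires. The value
$C=0$ is allowed, because the pair $p=1$, $q=0$ satisfies (b) and~(c). The annulus has to separate
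the two groups of poles, because the expansion of $1/(1-z)$ in $|z|>1$ has negative coefficients.
The ratio $q/p$ is that of meromorphic functions, so common zeros and poles cancel.
\end{remark}

For polynomials, the criterion goes back to Asner~\cite{Asner}, Kemperman~\cite{Kemperman}, and
Holtz and Tyaglov~\cite{HT}; Angarone~\cite{Angarone} gave another proof. Singly infinite series
are treated in~\cite{Dy14}, and Athanasiadis and Wagner~\cite{AW} use total nonnegativity of
$H(p,q)$ to define interlacing of such series. In the doubly infinite case we know of two proofs:
the one in~\cite{Dy16a}, and the longer one in~\cite{Dy16b}, which does not cover~(b). Both take
Theorem~\ref{th:Edrei} as given. So do we, since it is essentially the case $q=0$ of
Theorem~\ref{th:main}.

From~\cite{Dy16a} we keep the cycle (c)$\Rightarrow$(b)$\Rightarrow$(a)$\Rightarrow$(c), the
observation that (b) forbids negative values of $F$ and $z/F$ in~$\Omega$, and the idea of passing
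to a limit from rational~$F$. The proof becomes shorter in three places.
\begin{itemize}
\item To show that $F$ is an $\cS$-function, the original proof establishes that its zeros and
poles are simple and interlace, rules out an exponential factor and a power of~$z$, and studies
the remaining infinite product \cite[Lemmas~9--11 and~15]{Dy16a}. We replace all these steps by
one application of the minimum principle (Lemma~\ref{lem:omit}).
\item For the converse, the original proof factorizes $p$ and $q$ simultaneously and invokes the
polynomial criterion of~\cite{HT}; see \cite[Lemmas~2 and~16]{Dy16a}. We keep $p$ fixed and
truncate the partial fractions of~$F$, so the two products~\eqref{eq:E} are never compared. The
rational case is proved here by a short induction.
\item The common annulus is found in \cite[Lemma~13]{Dy16a} from estimates for ratios of
coefficients. We obtain it by applying Theorem~\ref{th:Edrei} to $p+\varepsilon q$.
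\end{itemize}

The tools are classical. Inequality~\eqref{eq:arg} below is Brune's inequality for positive-real
functions~\cite{Brune} after a change of variables, and we prove it by the
Phragm\'en--Lindel\"of method. The symmetry $F\mapsto z/F$ of the class of $\cS$-functions is well
known~\cite{SSV}. Lemma~\ref{lem:fractions} is a variant of Chebotarev's theorem
\cite[Chapter~VII]{Levin} and a special case of the Stieltjes representation
\cite[Theorem~6.2]{SSV}; we include its standard proof for completeness. The induction in
Lemma~\ref{lem:rational} is Routh's algorithm, used for the same purpose
in~\cite{Kemperman,Holtz,HT}.

\section{$\cS$-functions}

Let $\Cp$ be the open upper half-plane, and let $\arg\colon\Omega\to(-\pi,\pi)$ be the principal
argument. We use the \emph{minimum principle} in the following form: a function harmonic in $\Cp$
is nonnegative if its lower limit at every point of $\mathbb R\cup\{\infty\}$ is nonnegative.

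A function $F$ holomorphic in $\Omega$ is called \emph{real} if it is real on $(0,\infty)$. Then
$F(\bar z)=\overline{F(z)}$, so the lower half-plane needs no separate treatment. If moreover
$\Im F\ge0$ in $\Cp$, then
\begin{equation}\label{eq:mono}
F'(x)=\lim_{y\to0+}\frac{\Im F(x+iy)}{y}\ge0\qquad\text{for }x>0.
\end{equation}
Thus an $\cS$-function $F$ has a finite limit $F(0+)\ge0$, and $F-F(0+)$ is again an
$\cS$-function. A nonconstant $\cS$-function is strictly increasing, hence positive, on
$(0,\infty)$, and it maps $\Cp$ into $\Cp$ by the open mapping theorem. Therefore every nonzero
$\cS$-function maps $\Omega$ into~$\Omega$.

\begin{lemma}\label{lem:omit}
Let $F\not\equiv0$ be real and holomorphic in $\Omega$. Then $F$ is an $\cS$-function if and only
if both $F$ and $z/F$ map $\Omega$ into $\Omega$. In particular, if $F$ is an $\cS$-function, then
so is~$z/F$.
\end{lemma}

\begin{proof}
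We first show that every real holomorphic map $G\colon\Omega\to\Omega$ satisfies
\begin{equation}\label{eq:arg}
\arg G(z)\le\arg z\qquad\text{for }z\in\Cp.
\end{equation}
The function $u=\arg z-\arg G$ is bounded and harmonic in $\Cp$. It tends to zero at each positive
point. Its lower limit at each negative point is nonnegative, because $u>\arg z-\pi$. The harmonic
function
\[
h(z)=\Re\big(z^{1/3}+z^{-1/3}\big)\ge\tfrac12\big(|z|^{1/3}+|z|^{-1/3}\big)
\]
is positive and tends to $+\infty$ at $0$ and at $\infty$. The minimum principle gives
$u+\varepsilon h\ge0$ for every $\varepsilon>0$, which proves~\eqref{eq:arg}.

Suppose that $F$ and $G=z/F$ map $\Omega$ into $\Omega$. Then $\arg F+\arg G=\arg z$ in $\Omega$,
since the difference of the two sides is continuous, takes values in $2\pi\mathbb Z$ and vanishes
at $z=1$. By~\eqref{eq:arg} we get $0\le\arg F<\pi$ in $\Cp$, so $F$ is an $\cS$-function.

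Conversely, a nonzero $\cS$-function $F$ maps $\Omega$ into $\Omega$, and hence
$0\le\arg F\le\arg z$ in $\Cp$ by~\eqref{eq:arg}. So $z/F$ has its argument in $[0,\pi)$ there.
Being positive on $(0,\infty)$, it maps $\Omega$ into~$\Omega$.

The last assertion holds because the criterion is symmetric in $F$ and~$z/F$.
\end{proof}

\begin{lemma}\label{lem:fractions}
Let an $\cS$-function $F$ be meromorphic in $\C\setminus\{0\}$, and let
$-\alpha_1,-\alpha_2,\dots$ be its distinct poles there, if any, listed in any order. Then
\begin{equation}\label{eq:fractions}
F(z)=c+dz+\sum_k\frac{c_kz}{z+\alpha_k},\qquad\text{where }c,d\ge0\text{ and }c_k>0.
\end{equation}
The sum converges locally uniformly away from the origin and the poles.
\end{lemma}

\begin{proof}
Let $m(z+\alpha_1)^{-s}$ be the leading term of $F$ at $-\alpha_1$; the number $m$ is real. Since
$\Im F\ge0$ in $\Cp$, we have $m\sin s\theta\le0$ for $0<\theta<\pi$, so $s=1$ and $m<0$. Hence
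$G_1=F-c_1z/(z+\alpha_1)$ is regular at $-\alpha_1$ for $c_1=-m/\alpha_1>0$, and it is real there.
At all other points of $\mathbb R\cup\{\infty\}$ the subtracted fraction has a real limit. The
minimum principle therefore gives $\Im G_1\ge0$ in $\Cp$. As $G_1(0+)=F(0+)\ge0$, it follows
from~\eqref{eq:mono} that $G_1$ is an $\cS$-function.

Repeating this step, we obtain $\cS$-functions $G_n=F-\sum_{k\le n}c_kz/(z+\alpha_k)$. The
inequalities $G_n(1)\ge0$ give $\sum_kc_k/(1+\alpha_k)\le F(1)$. This implies the asserted
convergence, because $(1+\alpha_k)/|z+\alpha_k|$ is bounded uniformly in $k$ on each compact set
avoiding the origin and the poles. So $G=F-\sum_kc_kz/(z+\alpha_k)$ is an $\cS$-function
holomorphic in $\C\setminus\{0\}$.

The Laurent coefficients $\gamma_n$ of $G$ are real. Since $|\sin n\theta|\le n\sin\theta$ on
$[0,\pi]$, for $n\ge2$ and $r>0$ we have
\[
\big|\gamma_nr^n-\gamma_{-n}r^{-n}\big|
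=\frac2\pi\left|\int_0^\pi\Im G(re^{i\theta})\sin n\theta\,d\theta\right|
\le n\big(\gamma_1r-\gamma_{-1}r^{-1}\big).
\]
Letting $r\to\infty$ and $r\to0$ gives $\gamma_n=\gamma_{-n}=0$. Also $\gamma_{-1}=0$, since
$G(0+)$ is finite. Thus $G=c+dz$, and $c,d\ge0$ because $G\ge0$ on $(0,\infty)$.
\end{proof}

\section{Total nonnegativity and the proof of Theorem~\ref{th:main}}

Two operations on rows serve both directions of the proof.

\begin{lemma}\label{lem:rows}
If $H(p,q)$ is totally nonnegative, then so are $H(q,zp)$ and $H(p,Ap+Bq)$ for all $A,B\ge0$.
\end{lemma}

\begin{proof}
The matrix $H(q,zp)$ has the same rows as $H(p,q)$, in the same order. Next, replace a row $v$ of
a totally nonnegative matrix by $Au+Bv$, where $u$ is the row just above~$v$. A minor $\Delta$
involving $v$ becomes $A\Delta'+B\Delta$, where $\Delta'$ either has two equal rows or is a minor
of the old matrix. The other minors do not change, so total nonnegativity is preserved. Every
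finite submatrix of $H(p,Ap+Bq)$ arises from $H(p,q)$ after finitely many such replacements.
\end{proof}

\begin{lemma}\label{lem:necessity}
Condition {\upshape(b)} of Theorem~\ref{th:main} implies condition {\upshape(a)}.
\end{lemma}

\begin{proof}
For small $\varepsilon>0$, the totally nonnegative matrix $T(p+\varepsilon q)$ has a nonzero minor
of order~$2$, because $T(p)$ has one. By Theorem~\ref{th:Edrei}, the series $p+\varepsilon q$
converges in an annulus. All $a_k$ and $b_k$ are nonnegative, so $p$ and $q$ converge there too.
Consequently none of the series $Ap+Bq$ and $Aq+Bzp$ with $A,B\ge0$ is geometric, and all of them
have the form~\eqref{eq:E}. If $q=0$, we are done. Assume that $q\ne0$.

We claim that the meromorphic function $F=q/p$ maps $\Omega$ into $\Omega$. This is clear if $F$
is constant, since the constant is positive. Otherwise $F(\Omega)$ is open in the Riemann sphere.
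If it met $(-\infty,0]\cup\{\infty\}$, it would contain an interval of negative numbers. As $p$ has
at most countably many poles, we could then find $z_0\in\Omega$ at which $p$ is finite and
$F(z_0)=-t<0$. The function $tp+q=(t+F)p$ would vanish at $z_0$, which is impossible for a nonzero
function of the form~\eqref{eq:E}. This proves the claim.

The same argument for the pair $(q,zp)$ shows that $z/F=zp/q$ maps $\Omega$ into $\Omega$. By
Lemma~\ref{lem:omit}, $F$ is an $\cS$-function.
\end{proof}

\begin{lemma}\label{lem:rational}
Let $T(g)$ be totally nonnegative. Let $P,Q$ be coprime real polynomials such that $P>0$ on
$(0,\infty)$ and $F=Q/P$ is an $\cS$-function. Then $H(Pg,Qg)$ is totally nonnegative.
\end{lemma}

\begin{proof}
Put $c=F(0+)\ge0$. If $F$ is constant, then $P$ is a positive constant and $Q=cP$. The matrix
$H(Pg,0)$ is $P\cdot T(g)$ with zero rows inserted, so it is totally nonnegative. By
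Lemma~\ref{lem:rows}, so is $H(Pg,cPg)$.

For nonconstant $F$ we use induction on $\deg P+\deg Q$. Since $F$ is positive and increasing on
$(0,\infty)$, we have $\deg P\le\deg Q$. The polynomial $Q-cP=(F-c)P$ vanishes at the origin, so
\[
Q=cP+zR,\qquad\text{where }\deg R<\deg Q.
\]
The polynomial $R$ is coprime to $P$ and positive on $(0,\infty)$, and $P/R=z/(F-c)$ is an
$\cS$-function by Lemma~\ref{lem:omit}. Hence $H(Rg,Pg)$ is totally nonnegative by induction.
Lemma~\ref{lem:rows} transfers this property first to $H(Pg,zRg)$ and then to
$H(Pg,cPg+zRg)=H(Pg,Qg)$.
\end{proof}

\begin{lemma}\label{lem:sufficiency}
Under condition {\upshape(a)} of Theorem~\ref{th:main}, the matrix $H(p,q)$ is totally
nonnegative.
\end{lemma}

\begin{proof}
Expand $F=q/p$ as in~\eqref{eq:fractions}, and put
\[
F_n=c+dz+\sum_{k\le n}\frac{c_kz}{z+\alpha_k}=\frac{Q_n}{P_n},
\qquad\text{where }P_n=\prod_{k\le n}(z+\alpha_k).
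\]
Every term of $F_n$ is an $\cS$-function, and hence so is $F_n$. The polynomials $P_n$ and $Q_n$
are coprime because all $c_k$ are positive.

Since $q$ has no negative poles, each $-\alpha_k$ is a zero of~$p$. So the product~\eqref{eq:E}
for $p$ contains the factor $1+z/\alpha_k$ or $1+\alpha_k/z$, which division by $z+\alpha_k$ turns
into $1/\alpha_k$ or $1/z$. Thus $g_n=p/P_n$ has the form~\eqref{eq:E} in the same annulus, and
$T(g_n)$ is totally nonnegative by Theorem~\ref{th:Edrei}. By Lemma~\ref{lem:rational}, the matrix
\[
H(p,F_np)=H(P_ng_n,Q_ng_n)
\]
is totally nonnegative. On a circle $|z|=r$ that lies in the common annulus and avoids the poles
of $F$, we have $F_np\to q$ uniformly. The Laurent coefficients of $F_np$ therefore tend to those
of $q$, and every minor of $H(p,q)$ is a limit of nonnegative numbers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Under each of the three conditions $T(p)$ is totally nonnegative, so $a_k\ge0$ and $a_0>0$. If all
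minors of $T(p)$ of order~$2$ vanish, then $a_0a_{k+1}=a_1a_k$ for every $k$. The case $k=-1$ shows
that $a_1\ne0$, so $p$ is then geometric with $\rho=a_1/a_0$.

The implication (b)$\Rightarrow$(a) is Lemma~\ref{lem:necessity}.

(a)$\Rightarrow$(c). Total nonnegativity is Lemma~\ref{lem:sufficiency}. The convergent series $p$
is not geometric, so the submatrix $T(p)$ of $H(p,q)$ has a nonzero minor of order~$2$.

(c)$\Rightarrow$(b). The matrices $T(Ap+Bq)$ and $T(Aq+Bzp)$ are submatrices of $H(p,Ap+Bq)$ and
$H(q,Aq+Bzp)$, which are totally nonnegative by Lemma~\ref{lem:rows}. Suppose that $T(p)$ has no
nonzero minor of order~$2$, so that $a_k=a_0\rho^k>0$. The minors
\[
\begin{vmatrix}a_k&a_{k+1}\\ b_k&b_{k+1}\end{vmatrix}=a_k(b_{k+1}-\rho b_k)
\qquad\text{and}\qquad
\begin{vmatrix}b_k&b_{k+1}\\ a_{k-1}&a_k\end{vmatrix}=a_{k-1}(\rho b_k-b_{k+1})
\]
of $H(p,q)$ are nonnegative, whence $b_{k+1}=\rho b_k$ for all~$k$. Every row of $H(p,q)$ is then a
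multiple of $(\rho^k)_{k\in\mathbb Z}$, contrary to~(c).
\end{proof}

\begin{remark}
Interlacing, which was not used above, now follows from~\eqref{eq:fractions}. For nonconstant $F$
we have $F'(x)=d+\sum_kc_k\alpha_k/(x+\alpha_k)^2>0$ at every regular point $x<0$. Hence the
negative zeros and poles of $q/p$ are simple and alternate.
\end{remark}

\end{document}
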